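\documentclass[a4paper, 11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[all]{xy}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem*{NaC}{Notation and Convention}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\hatP}{\hat{\mathbb{P}}}
\newcommand{\mcO}{\mathcal{O}}
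\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcQ}{\mathcal{Q}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\git}{/\!\!/}

\title[The minimal model program for framed sheaves]
{A short proof that the Nakajima--Yoshioka diagram is a minimal model program}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Koseki proved that the Nakajima--Yoshioka wall-crossing diagram is a
minimal model program for the moduli space of framed sheaves on the
blown-up plane. We prove this theorem by linear algebra on the ADHM data.
One determinant gives the sign of the canonical class at every wall, and
one dimension count bounds the exceptional loci. No description of the
fibers or of their normal bundles is needed. We also recover the
accompanying embedding of derived categories.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

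\section{Introduction}

\subsection{Main result}
Let $\hatP^2$ be the blow-up of $\bP^2$ at a point away from the line at
infinity, and fix a Chern character $v=(r,0,-n)$. To compare Donaldson
type invariants of the two surfaces, Nakajima and Yoshioka
\cite{ny1,ny2,ny3} joined the moduli spaces $M_{\bP^2}(v)$ and
$M_{\hatP^2}(v)$ of framed torsion free sheaves by a chain
\begin{equation}\label{eq:ny}
\vcenter{\xymatrix@C=1.2em{
\cdots & M^m \ar[rd]_{\xi_m^-} & & M^{m+1} \ar[ld]^{\xi_m^+} & \cdots \\
& & M^{m,m+1} & &
}}
\end{equation}
indexed by $m\geq 0$. Here $M^m=M^m(v)$ is the moduli space of $m$-stable
framed sheaves on $\hatP^2$, and it equals $M_{\hatP^2}(v)$ for large $m$.
For $n=0$ all the spaces are points, so we assume $r,n\geq 1$ throughout.

We give a short proof of the following theorem of Koseki
\cite[Theorem 1.1, Theorem 4.7, Proposition 4.8]{kos1}.

\begin{thm}\label{thm:mmp}
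Read from right to left, the diagram \eqref{eq:ny} is a minimal model
program for $M_{\hatP^2}(v)$. More precisely, each $M^m$ is a smooth
variety, each $M^{m,m+1}$ is a normal variety, and the following hold.
\begin{enumerate}
\item For $m\geq 1$, either $\xi_m^+$ is a flipping contraction and
$\xi_m^-$ is its flip, or both are isomorphisms. Both are isomorphisms
when $m\geq n$.
\item $\xi_0^+$ is a divisorial contraction and $\xi_0^-$ is an
isomorphism.
\item $M^0$ is the hyper-K\"ahler manifold $M_{\bP^2}(v)$. Its canonical
bundle is trivial, so it is a minimal model.
\end{enumerate}
\end{thm}

The same linear algebra, together with Luna's slice theorem, gives the
companion result \cite[Theorem 1.2, Theorem 4.9]{kos1}.

\begin{thm}\label{thm:derived}
For $m\geq 0$, the structure sheaf of
$P^m:=M^m\times_{M^{m,m+1}}M^{m+1}$ is the kernel of a fully faithful
functor $D^b(M^m)\to D^b(M^{m+1})$. Hence $D^b(M_{\bP^2}(v))$ embeds in
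$D^b(M_{\hatP^2}(v))$.
\end{thm}

We work with the quiver of $\hatP^2$, and do not treat the separate
variant for unframed sheaves on projective surfaces
\cite[Theorem 1.3]{kos1}.

\subsection{Strategy of the proof}
Every space in \eqref{eq:ny} is a GIT quotient of the zero set of a map
$\mu\colon R\to H$ between two representations of
$G=\GL(V_0)\times\GL(V_1)$. The linearizations are
\[
\chi_t=\det V_0\otimes\delta^{-t},\qquad
\delta:=\det V_1\otimes(\det V_0)^{-1},
\]
and the walls are at $t=0,1,2,\dots$. We use the virtual representation
$R-H-\fg$, which is the class of the tangent bundle, in two ways.

First, its determinant is $\delta^{-r}$. So decreasing $t$ adds a positive
multiple of the canonical class to the polarization. This makes $\xi_m^+$
$K$-negative and $\xi_m^-$ $K$-positive. Second, counting its negative
weights under a one-parameter subgroup shows that the strictly semistable
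points at $t=m$ have codimension at least $rm+1$. This makes $\xi_m^\pm$
birational, and small for $m\geq 1$.

\subsection{Relation to existing works}
The proof in \cite{kos1} starts from the theorem of \cite{ny2} that
$\xi_m^\pm$ are Grassmannian bundles over Brill--Noether strata. It finds
the normal bundle of every stratum, using universal extensions, the
deformation theory of framed sheaves, a vanishing theorem for obstructions
and Riemann--Roch, and then compares with a Grassmannian flip. A second
route is now available for projective surfaces. The incidence theorem
\cite[Theorem 4.1]{ny2} identifies the two sides of a wall with Quot
schemes over an auxiliary moduli space. These have the expected dimension
\cite{kos2}, and so fall under the theory of Jiang \cite{jia} and Toda
\cite{tod}. In rank one, Cavey, Gorsky, Oblomkov and Turner \cite{cgot}
obtain the birational models by computing section rings. Our proof of
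Theorem~\ref{thm:mmp} needs none of these descriptions. From the work of
Nakajima and Yoshioka it takes only the GIT construction of the diagram.
A recent account of that construction, including the birationality of
$\xi_m^\pm$, is in \cite[Section 2]{kosh}.

The individual ingredients have precedents. That variation of GIT gives
flips with respect to the difference of two linearizations is due to
Thaddeus \cite{tha} and Dolgachev--Hu \cite{dh}. The diagram
\eqref{eq:ny} is already viewed in this way in \cite{ny2}, and Li--Zhao
\cite{lz} use quiver GIT to run minimal model programs for sheaves on
$\bP^2$. The canonical bundle of $M_{\hatP^2}(v)$ was computed by
Grothendieck--Riemann--Roch in \cite[proof of Proposition 3.4]{nyk}. Our
dimension count is modeled on Kirwan's count for unstable strata
\cite{kir}. The contribution of this paper is to show that these two
computations, done on the quiver, suffice for Theorem~\ref{thm:mmp}.

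For Theorem~\ref{thm:derived}, Luna slices, used for quivers as in
\cite{lbp}, replace the formal neighborhood argument of \cite{kos1}. The
local statement is due to Buchweitz, Leuschke and Van den Bergh
\cite{blv}.

\subsection{Organization of the paper}
Section~\ref{sec:prel} contains definitions and the local statement just
mentioned. Section~\ref{sec:frame} sets up the quiver. The two theorems
are proved in Section~\ref{sec:bir}, and Section~\ref{sec:ex} tests the
formulas in two small cases. The proof of Theorem~\ref{thm:mmp} is
contained in Sections~\ref{sec:frame} and \ref{subsec:mmp}.

\begin{NaC}
The ground field is $\bC$, and varieties are irreducible. A
one-dimensional representation of $G$ is identified with its character. A
function $f$ on a $G$-scheme is a \emph{semi-invariant of weight $\chi$}
if $f(gx)=\chi(g)f(x)$. On a principal $G$-bundle, such functions are the
sections of the line bundle associated with $\chi$ on the base. We write
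$D^b(X)$ for the bounded derived category of coherent sheaves.
\end{NaC}

\section{Preliminaries}\label{sec:prel}

\subsection{Terminology from birational geometry}
We follow \cite[Section 2.1]{kos1}. As there, no condition is placed on
relative Picard numbers.

\begin{defin}
Let $\phi\colon X\to Z$ be a projective birational morphism from a smooth
variety to a normal variety, so that $\phi_*\mcO_X=\mcO_Z$. It is
\emph{$K$-negative} if $-K_X$ is $\phi$-ample, \emph{$K$-positive} if
$K_X$ is $\phi$-ample, and \emph{small} if its exceptional locus has
codimension at least two.

A $K$-negative $\phi$ which is not an isomorphism is a \emph{flipping
contraction} if it is small, and a \emph{divisorial contraction}
otherwise. The \emph{flip} of a flipping contraction is a small
$K$-positive morphism $X'\to Z$. A finite chain of divisorial contractions
and flips that ends at a variety with nef canonical class is a
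\emph{minimal model program}, and its last term is a \emph{minimal model}.
\end{defin}

By Zariski's main theorem, the exceptional locus of a birational morphism
between smooth varieties is the zero set of its Jacobian. It is therefore
empty or a divisor.

\subsection{Grassmannian flip}\label{subsec:gflip}
This subsection is used only for Theorem~\ref{thm:derived}.

Let $U,F^-,F^+$ be vector spaces of dimensions $k\leq a<b$, and let
$\GL(U)$ act on
\[
L:=\Hom(F^-,U)\oplus\Hom(U,F^+).
\]
The affine quotient $D$ is the variety of maps $F^-\to F^+$ of rank at
most $k$. Let $\Gamma^-$ be the Grassmannian of rank $k$ quotients
$F^-\to\mcQ$, with kernel $\mcK$. Let $\Gamma^+$ be the Grassmannian of
rank $k$ subspaces $\mcS\subset F^+$. The GIT quotients of $L$ for
$\det U$ and $(\det U)^{-1}$ are the total spaces
\[
Y^-=\Hom(\mcQ,F^+)\ \text{over }\Gamma^-,\qquad
Y^+=\Hom(F^-,\mcS)\ \text{over }\Gamma^+.
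\]

Let $\Lambda$ be the set of Young diagrams with at most $k$ rows and at
most $a-k$ columns. Write $\bS_\lambda$ for the Schur functor and
$\lambda'$ for the transpose. We use three classical facts
\cite[Section 3]{kap}; the last two are cases of Bott's theorem.
\begin{enumerate}
\item[(K1)] The bundles $\bS_\lambda\mcQ^\vee$, $\lambda\in\Lambda$,
generate $D^b(\Gamma^-)$.
\item[(K2)] For $\lambda,\nu\in\Lambda$, the cohomology
$H^*(\Gamma^-,\bS_\lambda\mcQ^\vee\otimes\bS_{\nu'}\mcK)$ is zero if
$\lambda\neq\nu$, and is $\bC$ in degree $|\lambda|$ if $\lambda=\nu$.
\item[(K3)] On $\Gr(k,\bC^c)$ with tautological subbundle $\mcS$, the
bundle $\bS_\gamma\mcS^\vee$ has no higher cohomology when
$\gamma_1\geq\dots\geq\gamma_k\geq k-c$.
\end{enumerate}

The next result is \cite[Theorem D]{blv}. We include the known argument by
tilting bundles and a Koszul complex; compare \cite{blv,ds,jia}.

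\begin{prop}\label{prop:local}
The functor $\Phi\colon D^b(Y^-)\to D^b(Y^+)$ with kernel the structure
sheaf of $Y^-\times_DY^+$ is fully faithful. It remains so after any
smooth base change $D'\to D$ with $D'$ affine.
\end{prop}

\begin{proof}
The map $Y^-\times_DD'\to\Gamma^-$ is affine, so by (K1) the pull-backs
$T_\lambda$ of the bundles $\bS_\lambda\mcQ^\vee$ generate the source
category. It suffices to show that $\Phi$ is bijective on each
$\Ext^*(T_\lambda,T_\nu)$. By flat base change we may assume $D'=D$.

The fiber product is the zero scheme of the composite
$\mcK\to F^-\to\mcS$ in $\Gamma^-\times Y^+$. It is the total space of
$\Hom(\mcQ,\mcS)$ over $\Gamma^-\times\Gamma^+$, so it is smooth of the
expected codimension $k(a-k)$. Its Koszul resolution has the terms
\[
\textstyle\bigwedge^l(\mcK\otimes\mcS^\vee)
=\bigoplus_{\nu\in\Lambda,\,|\nu|=l}\bS_{\nu'}\mcK\otimes\bS_\nu\mcS^\vee .
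\]
Hence $\Phi(T_\lambda)\cong\bS_\lambda\mcS^\vee$ by (K2).

The groups $\Ext^p(T_\lambda,T_\nu)$ and
$\Ext^p(\Phi T_\lambda,\Phi T_\nu)$ are therefore the $p$-th cohomology of
\[
\bS_\lambda\mcQ\otimes\bS_\nu\mcQ^\vee\otimes\Sym(\mcQ\otimes F^{+\vee})
\quad\text{and}\quad
\bS_\lambda\mcS\otimes\bS_\nu\mcS^\vee\otimes\Sym(\mcS^\vee\otimes F^-)
\]
on $\Gamma^-$ and $\Gamma^+$. These are sums of bundles $\bS_\gamma\mcQ$,
respectively $\bS_\gamma\mcS^\vee$, with $\gamma_k\geq k-a$. By (K3) both
groups vanish for $p>0$.

Over the locus $D^\circ$ of maps of rank $k$, both $Y^\pm\to D$ are
isomorphisms and $\Phi$ is the identity. So the composite
\[
\Hom_{Y^-}(T_\lambda,T_\nu)\xrightarrow{\Phi}
\Hom_{Y^+}(\Phi T_\lambda,\Phi T_\nu)\hookrightarrow
\Hom_{D^\circ}(T_\lambda,T_\nu)
\]
is restriction. It is bijective because $Y^-\setminus D^\circ$ has
codimension at least $b-k+1\geq 2$. Thus the first arrow is bijective.
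\end{proof}

\section{Framed sheaves on the blow-up}\label{sec:frame}

\subsection{ADHM description and wall crossing}
Take vector spaces $V_0,V_1,W$ of dimensions $n,n,r$. The group
$G=\GL(V_0)\times\GL(V_1)$, with Lie algebra $\fg$, acts on
$H:=\Hom(V_1,V_0)$ and on
\[
R:=\Hom(V_1,V_0)^{\oplus2}\oplus\Hom(V_0,V_1)
\oplus\Hom(W,V_0)\oplus\Hom(V_1,W).
\]
Write a point of $R$ as $x=(B_1,B_2,d,i,j)$, and define
\[
\mu\colon R\to H,\qquad \mu(x)=B_1dB_2-B_2dB_1+ij .
\]

\begin{defin}
A \emph{subrepresentation} of $x$ is a triple of subspaces
$S=(S_0,S_1,S_\infty)$ of $V:=(V_0,V_1,W)$ that is preserved by the five
maps, with $S_\infty=0$ or $S_\infty=W$. Denote the dimensions of these
subspaces by $s_0,s_1,s_\infty$, and their codimensions by
$q_0,q_1,q_\infty$. For a rational number $t>-1$, put
\[
\theta_t(S):=
\begin{cases}
(t+1)s_0-ts_1 & \text{if } S_\infty=0,\\
tq_1-(t+1)q_0 & \text{if } S_\infty=W.
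\end{cases}
\]
The point $x$ is \emph{$t$-semistable} if $\theta_t(S)\geq0$ for every
subrepresentation $S$. It is \emph{$t$-stable} if moreover
$\theta_t(S)>0$ for $S\neq0,V$. Let $N_t^s\subset N_t\subset\mu^{-1}(0)$
be the stable and semistable loci.
\end{defin}

This is the stability of \cite[Section 1.1]{ny1} for
$(\zeta_0,\zeta_1)=(-t-1,t)$. By King's theorem \cite{kin}, applied as in
that section, it is GIT stability for the rational character
\begin{equation}\label{eq:chi}
\chi_t=\det V_0\otimes\delta^{-t},\qquad
\delta=\det V_1\otimes(\det V_0)^{-1}.
\end{equation}
Thus $x\in\mu^{-1}(0)$ lies in $N_t$ exactly when some semi-invariant,
whose weight is a positive power of $\chi_t$, is nonzero at $x$. The good
quotient $N_t\git G$ is projective over the affine quotient
$\mu^{-1}(0)\git G$, and $\chi_t$ descends to an ample $\bQ$-line bundle
$A_t$ on it. The set $N_t^s$ is the preimage of an open subset of
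$N_t\git G$, over which it is a principal $G$-bundle.

Let $C\subset\hatP^2$ be the exceptional curve. A sheaf $E$ on $\hatP^2$,
framed along the line at infinity, is \emph{$m$-stable} if it is torsion
free off $C$ and
\[
\Hom(E(-mC),\mcO_C(-1))=0=\Hom(\mcO_C,E(-mC)).
\]
We use this notion only through the following theorem.

\begin{thm}[{\cite[Theorem 1.5, Section 4.3, Proposition 7.1]{ny1}}]
\label{thm:adhm}
Let $m\geq0$ be an integer. For $m-1<t<m$, the set $N_t$ is independent of
$t$ and equals $N_t^s$, and $N_t/G$ is the moduli space $M^m$ of
$m$-stable framed sheaves with Chern character $v$. For $m\gg0$ it is
$M_{\hatP^2}(v)$.
\end{thm}

Since $\theta_t$ is continuous in $t$ and there are finitely many
dimension vectors, we get open inclusions
\begin{equation}\label{eq:incl}
N_m^s\subset N_{m\pm1/2}\subset N_m .
\end{equation}
The diagram \eqref{eq:ny} consists of the induced projective morphisms
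\[
\xi_m^\pm\colon N_{m\pm1/2}/G\longrightarrow M^{m,m+1}:=N_m\git G .
\]
Both are isomorphisms over $N_m^s/G$.

We also need the classical description of $M_{\bP^2}(v)$
\cite[Chapter 2]{nak99}. Consider quadruples $(B_1,B_2,i,j)$ with
$B_1,B_2\in\End(V_0)$, $i\colon W\to V_0$, $j\colon V_0\to W$ and
$[B_1,B_2]+ij=0$, such that no proper subspace of $V_0$ containing $\im i$
is preserved by $B_1$ and $B_2$. Their quotient by $\GL(V_0)$ is
$M_{\bP^2}(v)$. As a smooth Nakajima quiver variety, it is hyper-K\"ahler
\cite{nak94} and connected \cite{cb}.

\subsection{Smoothness}
The next lemma underlies the smoothness result of \cite[Section 2.1]{ny1}.
We need it on the walls as well as in the chambers, so we give the proof.

\begin{lem}\label{lem:smooth}
The differential of $\mu$ is surjective at every point of $N_t$. Hence
$N_t$ is smooth of pure dimension $\dim R-\dim H$.
\end{lem}

\begin{proof}
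Let $\varphi\in\Hom(V_0,V_1)$ annihilate the image of the differential
under the trace pairing. Varying each of the five maps gives
\[
\varphi B_ld=dB_l\varphi\ \ (l=1,2),\qquad
B_1\varphi B_2=B_2\varphi B_1,\qquad j\varphi=0,\qquad\varphi i=0 .
\]
Put $I=\im\varphi$ and $\rho=\dim I$. By these equations,
\[
V_1\xrightarrow{\ \alpha=(\varphi B_1,\,\varphi B_2)\ }I\oplus I
\xrightarrow{\ \beta=(B_2,\,-B_1)\ }V_0
\]
is a complex, and $(\im\beta,I,0)$ and $(\ker\varphi,\ker\alpha,W)$ are
subrepresentations. Therefore
\[
\rk\alpha+\rk\beta\leq2\rho,\qquad
(t+1)\rk\beta\geq t\rho,\qquad t\rk\alpha\geq(t+1)\rho .
\]
If $\rho>0$, the last inequality forces $t>0$. The three together then
give $\frac{t+1}{t}+\frac{t}{t+1}\leq2$, which is false. So $\varphi=0$.
\end{proof}

\section{Birational geometry of moduli spaces}\label{sec:bir}

\subsection{The minimal model program}\label{subsec:mmp}
Theorem~\ref{thm:mmp} follows from two lemmas. The first determines the
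canonical class.

\begin{lem}\label{lem:K}
The canonical bundle of $M^m$ is the line bundle associated with
$\delta^r$. Consequently $-K_{M^{m+1}}$ is $\xi_m^+$-ample and $K_{M^m}$
is $\xi_m^-$-ample.
\end{lem}

\begin{proof}
On $N_{m-1/2}$ consider the equivariant complex of trivial bundles
\begin{equation}\label{eq:tangent}
\fg\longrightarrow R\longrightarrow H
\end{equation}
given by the action and by the differential of $\mu$. The first map is
fiberwise injective because the action is free, and the second is
surjective by Lemma~\ref{lem:smooth}. The middle cohomology is the
pull-back of the tangent bundle of $M^m$. Now $\det\fg$ is trivial,
$\det H=\delta^{-n}$, and $\det R=\delta^{-2n}\delta^{n}\delta^{-r}$.
So the tangent bundle has determinant $\delta^{-r}$.

By \eqref{eq:chi} we have $\chi_{m\pm1/2}=\chi_m\otimes\delta^{\mp1/2}$.
On $N_{m\pm1/2}/G$ this says
\[
\mp\tfrac{1}{2r}K\ \sim_{\bQ}\ A_{m\pm1/2}-(\xi_m^\pm)^*A_m .
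\]
The right side is an ample class minus a pull-back, so it is
$\xi_m^\pm$-ample.
\end{proof}

The second lemma bounds the locus where stability changes.

\begin{lem}\label{lem:codim}
For every integer $m\geq0$, the set $N_m\setminus N_m^s$ has codimension
at least $rm+1$ in $N_m$. It is empty if $m\geq n$.
\end{lem}

\begin{proof}
A point of $N_m\setminus N_m^s$ has a subrepresentation $S\neq0,V$ with
$\theta_m(S)=0$. So for some integer $k\geq1$, either
\begin{equation}\label{eq:types}
\begin{aligned}
&S_\infty=0 &&\text{and}\quad (s_0,s_1)=k(m,m+1),\qquad\text{or}\\
&S_\infty=W &&\text{and}\quad (q_0,q_1)=k(m,m+1).
\end{aligned}
\end{equation}
In particular $m+1\leq n$.

Fix subspaces $S$ as in \eqref{eq:types}. Let $R_S\subset R$ and
$H_S\subset H$ be the linear subspaces of maps preserving $S$. We claim
that $\mu\colon R_S\to H_S$ is a submersion at every $x\in N_m\cap R_S$.

Put $e=0$ if $S_\infty=0$, and $e=-1$ if $S_\infty=W$. Let
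$\lambda\colon\bC^*\to G$ act with weight $e+1$ on $S_0,S_1$ and with
weight $e$ on chosen complements. Then $R_S$ and $H_S$ are the parts of
$R$ and $H$ of nonnegative weight, so $x_0=\lim_{z\to0}\lambda(z)x$
exists. Since $\chi_m(\lambda(z))=z^{\theta_m(S)}=1$, a semi-invariant
whose weight is a power of $\chi_m$ has the same value at $x$ and at
$x_0$. Hence $x_0\in N_m$. The differential of $\mu$ at $x_0$ is
surjective by Lemma~\ref{lem:smooth} and is $\lambda$-equivariant, so it
maps $R_S$ onto $H_S$. This last condition is open and $\lambda$-invariant
on $R_S$. It therefore holds at $x$, which proves the claim.

By the claim, $N_m\cap R_S$ is empty or has codimension
\[
\dim R/R_S-\dim H/H_S
=(2s_1q_0+s_0q_1+s_\infty q_0+s_1q_\infty)-s_1q_0
\]
in $N_m$. The choices of $S$ with the given dimensions form a product of
two Grassmannians, of dimension $s_0q_0+s_1q_1$. Subtract this number and
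use $q_0-q_1=s_1-s_0$. We find that the points of $N_m$ having a
subrepresentation of these dimensions form a set of codimension at least
\begin{equation}\label{eq:codim}
(s_1-s_0)^2+s_\infty q_0+s_1q_\infty=
\begin{cases}
k^2+kr(m+1) & \text{if } S_\infty=0,\\
k^2+krm & \text{if } S_\infty=W.
\end{cases}
\end{equation}
Both numbers are at least $rm+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mmp}]
We begin with (3). For $-1<t<0$, stability says exactly that $V$ is the
only subrepresentation with $S_\infty=W$. Applied to $(V_0,\im d,W)$, this
shows that $d$ is invertible on $N_{-1/2}$. Use $\GL(V_1)$ to make
$d=\id$. The equation and the stability condition become those of
$M_{\bP^2}(v)$, so $M^0\cong M_{\bP^2}(v)$ (cf.\
\cite[Proposition 7.4]{ny1}). The function $\det d$ is a semi-invariant of
weight $\delta$. By Lemma~\ref{lem:K}, $(\det d)^r$ defines a form
$\sigma_m$ of top degree on each $M^m$. The form $\sigma_0$ vanishes
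nowhere, so $K_{M^0}$ is trivial.

Each $M^m$ is smooth by Lemma~\ref{lem:smooth}. Since $M^0$ and $G$ are
connected, $N_{-1/2}$ is irreducible. By Lemma~\ref{lem:codim} the
inclusions \eqref{eq:incl} are dense, so by induction on $m$ every $N_m$
and $N_{m+1/2}$ is irreducible. Thus $M^{m,m+1}$ is a good quotient of a
smooth variety, hence a normal variety, and $\xi_m^\pm$ are birational. By
Lemma~\ref{lem:K}, $\xi_m^+$ is $K$-negative and $\xi_m^-$ is
$K$-positive.

(1) The exceptional locus of $\xi_m^\pm$ lies in
$(N_{m\pm1/2}\setminus N_m^s)/G$. By Lemma~\ref{lem:codim}, both morphisms
are small for $m\geq1$ and are isomorphisms for $m\geq n$. If $\xi_m^+$ is
not an isomorphism, it is therefore a flipping contraction with flip
$\xi_m^-$. If it is an isomorphism, then $\xi_m^-$ is a small morphism
onto a smooth variety, and so is an isomorphism too.

(2) The trivial bundle $K_{M^0}$ is $\xi_0^-$-ample, so $\xi_0^-$ is
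finite. Being birational onto a normal variety, it is an isomorphism. We
may thus regard $\xi_0^+$ as a birational morphism $M^1\to M^0$ of smooth
varieties. The forms $\sigma_0$ and $\sigma_1$ are defined through the
same complex \eqref{eq:tangent}, so they agree on $N_0^s/G$. Hence
$(\xi_0^+)^*\sigma_0=\sigma_1$, and the Jacobian of $\xi_0^+$ vanishes
exactly on $\{\det d=0\}\subset M^1$.

It remains to see that this locus is nonempty. Take $V_0=V_1=\bC^n$ and
\[
B_1=\id,\quad B_2=0,\quad d=\diag(0,1,\dots,n-1),\quad
\im i=\bC\cdot(1,\dots,1),\quad j=0 .
\]
Then $\mu=0$ and $\det d=0$. Every subrepresentation satisfies
$d(S_0)\subset S_1\subset S_0$. If $S_\infty=0$, then $s_1\leq s_0$ gives
$\theta_{1/2}(S)\geq0$. If $S_\infty=W$, then $S_0=V_0$, because
$(1,\dots,1)$ is a cyclic vector for $d$, and again
$\theta_{1/2}(S)\geq0$. So this point lies in $N_{1/2}$, and $\xi_0^+$ is
divisorial.
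\end{proof}

\subsection{Fully faithful embedding between derived categories}
Restricting the class $R-H-\fg$ to a stabilizer gives the local structure
of the diagram. We need one more fact from
\cite[Section 4.3, Proposition 5.3]{ny1}. A point with closed orbit in
$N_m$ has the form
\begin{equation}\label{eq:polystable}
x=x'\oplus(C_m\otimes U).
\end{equation}
Here $x'$ is a stable representation containing $W$, $C_m$ is a stable
representation with dimension vector $(m,m+1,0)$, and $U$ is a vector
space, say of dimension $k\geq0$. The stabilizer of $x$ is $\GL(U)$.

\begin{lem}\label{lem:slice}
The image of \eqref{eq:polystable} in $M^{m,m+1}$ has an affine \'etale
neighborhood $D'$ over which $M^m\to M^{m,m+1}\leftarrow M^{m+1}$ is the
pull-back of $Y^-\to D\leftarrow Y^+$ along a smooth morphism $D'\to D$.
Here $a=k+rm$ and $b=a+r$ in the notation of Section~\ref{subsec:gflip}.
\end{lem}

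\begin{proof}
In the representation ring of $\GL(U)$ we have $V_0=mU+(n-km)$ and
$V_1-V_0=U-k$. By Lemma~\ref{lem:smooth}, the normal space to the orbit of
$x$ in $N_m$ has the class
\begin{align*}
R-H-\fg+\End U
&=-(V_1-V_0)^\vee(V_1-V_0)+rV_0+rV_1^\vee+U^\vee U\\
&=aU+bU^\vee+c
\end{align*}
for an integer $c$. So the normal space is $L\oplus\bC^c$, with trivial
action on $\bC^c$. The character $\delta$ restricts to $\det U$.

Choose a semi-invariant $f$ with $f(x)\neq0$ whose weight is a positive
power of $\chi_m$. Let $X\subset N_m$ be the smooth affine open set
$\{f\neq0\}$, so that $X\git G$ is open in $M^{m,m+1}$. Take a
semi-invariant on $X$ of weight $\delta^{\mp p}$ with $p>0$. Multiplying
it by a high power of $f$ gives a semi-invariant on $\mu^{-1}(0)$ whose
weight is a positive power of $\chi_{m\pm\epsilon}$, with $0<\epsilon<1$.
Conversely, a semi-invariant whose weight is a sufficiently divisible
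power of $\chi_{m\pm1/2}$ acquires a weight $\delta^{\mp p}$ after
division by a power of $f$. Hence $X\cap N_{m\pm1/2}$ is the
$\delta^{\mp1}$-semistable locus of $X$. Over $X\git G$, the source of
$\xi_m^\pm$ is therefore the $\Proj$ of the algebra of semi-invariants on
$X$ of weights $\delta^{\mp p}$, $p\geq0$.

Luna's slice theorem \cite{lun} gives an affine $\GL(U)$-variety
$\Sigma\ni x$ and \'etale maps from $D':=\Sigma\git\GL(U)$ to $X\git G$
and to $D\times\bC^c$. Along these maps, $X$ pulls back to
$G\times^{\GL(U)}\Sigma$ and $L\oplus\bC^c$ pulls back to $\Sigma$. The
semi-invariants of weight $\delta^{\mp p}$ on $G\times^{\GL(U)}\Sigma$ are
those of weight $(\det U)^{\mp p}$ on $\Sigma$. Semi-invariants and
$\Proj$ commute with flat base change on the quotient, and the lemma
follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:derived}]
By Lemma~\ref{lem:slice} and the smoothness of $Y^-\times_DY^+$, the
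scheme $P^m$ is smooth. Its projections $p$ to $M^m$ and $q$ to $M^{m+1}$
are projective. So the functor $\Phi=\mathbf{R}q_*\mathbf{L}p^*$ has the
right adjoint $\Psi=\mathbf{R}p_*q^!$. Both functors, and the unit
$\id\to\Psi\Phi$, commute with \'etale base change on $M^{m,m+1}$. By
Lemma~\ref{lem:slice} and Proposition~\ref{prop:local}, the cone of
$E\to\Psi\Phi(E)$ vanishes on an \'etale cover of $M^m$, for every
$E\in D^b(M^m)$. Hence the cone is zero, and $\Phi$ is fully faithful.
Composing these functors for $m=0,\dots,n-1$ gives the last assertion.
\end{proof}

\section{Examples}\label{sec:ex}
We check the two lemmas of Section~\ref{subsec:mmp} against examples from
\cite[Section 5]{kos1}.

\subsection{The case $n=1$}
The equation is $ij=0$. The set $N_{-1/2}$ is given by $i\neq0$ and
$d\neq0$, and $N_{1/2}$ by $i\neq0$ and $(B_1,B_2,j)\neq0$. So $M^0$ is a
vector bundle of rank $r+1$ over the space $\bP^{r-1}$ of classes $[i]$,
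with fiber coordinates $(B_1d,B_2d,jd)$. The space $M^1$ is the blow-up of
the zero section, with exceptional divisor $\{d=0\}$. This blow-up has
discrepancy $r$, in agreement with $\sigma_1=d^r$.

\subsection{Hilbert scheme of two points}
Let $r=1$, $n=2$ and $m=1$. The first type in \eqref{eq:types} is unstable
for $t>m$, and the second for $t<m$. So by \eqref{eq:codim} the
exceptional loci of $\xi_1^+$ and $\xi_1^-$ have codimension at least $2$
and $3$, respectively. Both bounds are attained: the flip replaces the
plane $\Hilb^2(C)$ in the fourfold $M^2=\Hilb^2(\hat{\bC}^2)$ by a line.

\end{document}
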